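\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dem}{\noindent\textbf{Proof: }}
\newcommand{\findem}{\hfill$\square$\medskip}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pmat}{\operatorname{pm}}

\title{The Tutte polynomial on hereditary classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask on which hereditary classes of graphs the Tutte polynomial can be computed in polynomial time. We describe two obstructions, half graphs and spider classes, each of which makes the problem \#P-hard. For classes of bounded shrub-depth, and more generally for classes without flipped unions of long paths, we give a polynomial algorithm whenever both are absent. In particular we obtain a complete dichotomy for hereditary classes of cographs, with seven obstructions, and another for classes defined by one forbidden induced subgraph.
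\end{abstract}

\maketitle

\section*{Introduction}

Computing the Tutte polynomial of a graph is \#P-hard, and Jaeger, Vertigan and Welsh \cite{JVW} showed that so are almost all of its evaluations. One would therefore like to know which restrictions on the graph make the problem tractable. For classes closed under minors the answer is known. Andrzejak \cite{An} and Noble \cite{No} gave polynomial algorithms for bounded tree-width, and every other such class contains all planar graphs, on which the problem is hard \cite{Ve}.

Much less is known about \emph{hereditary} classes, which are only closed under induced subgraphs and may be dense. Gim\'enez, Hlin\v{e}n\'y and Noy \cite{GHN} compute the Tutte polynomial in time $\exp(O(n^{2/3}))$ on cographs, and in subexponential time on graphs of bounded clique-width. On the latter the chromatic polynomial takes polynomial time \cite{MRAG}. Ehrenborg and van Willigenburg \cite{EvW} found formulas for the spanning trees and the colourings of Ferrers graphs, and asked for one for their Tutte polynomial. These works leave open where tractability ends among hereditary classes. We know of no earlier classification, even for subclasses of cographs or for a single forbidden induced subgraph.
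\medskip

Here we locate this boundary in both cases, as consequences of one dichotomy (Theorem~\ref{th:main}). The Tutte polynomial is \#P-hard on \emph{any} hereditary class that contains arbitrarily large half graphs, or one of the explicit classes which we call spider classes. The simplest spider class consists of the complete multipartite graphs. Conversely, a hereditary class with neither obstruction has a polynomial algorithm, provided that it excludes the flipped unions of long paths defined below. Some proviso is needed, since planar graphs contain neither obstruction.
\medskip

The paper is organized as follows. Section~\ref{sect:def} has the definitions and the quoted results. In Section~\ref{sect:obs} we show that adding twin vertices to a graph lets one select its colourings according to a few statistics. Section~\ref{sect:hard} derives both hardness results from this. In Section~\ref{sect:struct} we describe classes of bounded shrub-depth by finitely many templates, and show that each template yields either a spider class or an algorithm. The dichotomies are collected in Section~\ref{sect:dich}.

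\section{Graphs and classes}
\label{sect:def}

\subsection{The Tutte polynomial}

Graphs are simple. For $G=(V,E)$ and $A\subseteq E$, let $k(A)$ be the number of components of $(V,A)$. We use the Tutte polynomial $T$ in the equivalent form
\[
Z(G;Q,y)=\sum_{A\subseteq E}Q^{k(A)}(y-1)^{|A|}
=Q^{k(E)}(y-1)^{|V|-k(E)}\,T\Big(G;1+\frac{Q}{y-1},y\Big).
\]
A \emph{$K$-colouring} is any map $f:V\to\{1,\dots,K\}$, and $m_G(f)$ is the number of edges whose two ends have the same colour. For positive integers $K$ one has (see \cite{So})
\begin{equation}
\label{eq:potts}
Z(G;K,y)=\sum_f y^{m_G(f)} .
\end{equation}

We call a class \emph{easy} if the coefficients of $T(G)$ can be computed in polynomial time for $G$ in the class. We call it \emph{hard} if this problem is \#P-hard under polynomial time Turing reductions. Our reductions start from the number $\pmat(B)$ of perfect matchings of a $3$-regular bipartite graph $B$, which is \#P-hard to compute by Dagum and Luby \cite{DL}. Each side of $B$ is numbered $1,\dots,n$.

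\subsection{Half graphs and spiders}

\begin{defi}[Half graph]
A \emph{half graph of order $n$} in a graph consists of distinct vertices $a_1,\dots,a_n,b_1,\dots,b_n$ such that $a_i$ is adjacent to $b_j$ if and only if $i\le j$. Edges within each side are arbitrary. A class \emph{has large half graphs} if half graphs of every order occur in its members.
\end{defi}

Fix $h\ge0$. A \emph{leg} is a path $x_0x_1\cdots x_h$, with \emph{foot} $x_0$ and \emph{top} $x_h$. A \emph{spider} is made of one or more disjoint legs, tied in one of two ways. In a \emph{star spider} a new vertex, the \emph{head}, is adjacent to all the tops. In a \emph{clique spider} the tops are pairwise adjacent, and there is no head.

\begin{defi}[Spider class]
\label{def:spider}
Choose $h$ and one of the two sorts of spiders. The \emph{roles} are foot, outsider and, for star spiders, head. Choose a symmetric relation $F$ on the roles which relates foot to outsider; a role may be related to itself. The \emph{spider class} with these data consists of the graphs obtained as follows:
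\begin{enumerate}
\item take a disjoint union $H$ of spiders and of isolated vertices, the latter having arbitrary roles;
\item complement the adjacency of every pair of distinct vertices whose roles are related by $F$.
\end{enumerate}
\end{defi}

The vertices $x_1,\dots,x_h$ of a leg have no role. So for $h\ge1$ the second step removes no edge of $H$. For $h=0$ all edges of $H$ carry the same pair of roles. In every case, \emph{either all edges of $H$ are removed or none is}.
\smallskip

\noindent\textbf{Example:} take $h=0$. If $F$ relates all pairs of roles, clique spiders give the complete multipartite graphs, and star spiders give the complements of star forests. Suppose instead that $F$ only relates the outsider to the other roles, and possibly to itself. We then get the joins of a \emph{cluster graph} (a disjoint union of cliques), or of a star forest, with an independent set or with a clique.

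\subsection{Shrub-depth}

An \emph{$(m,d)$-tree} is a rooted tree whose leaves all have depth $d$ and carry labels in $\{1,\dots,m\}$. A \emph{signature} is a choice of a symmetric relation on the labels for each depth $j<d$. Together they define a graph on the leaves: two leaves are adjacent if their labels are related at the depth of their lowest common ancestor. This is an \emph{$(m,d)$-model} of the graph.

\begin{defi}[\cite{GHNOO}]
A class has \emph{bounded shrub-depth} if, for some $m$ and $d$, all its members have $(m,d)$-models.
\end{defi}

We need two results about this notion. The first is due to Gajarsk\'y and Kreutzer.

\begin{thm}[\cite{GK}]
\label{th:GK}
For a class of bounded shrub-depth there are $m,d$ and a polynomial algorithm which finds an $(m,d)$-model of any given member.
\end{thm}

The second is part of M\"ahlmann's characterization by forbidden induced subgraphs. Take $t$ disjoint paths with $t$ vertices each, and a symmetric relation on $\{1,\dots,t\}$. Complement every pair of vertices whose positions along their paths are related. The result is called a \emph{flipped $tP_t$}.

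\begin{thm}[\cite{Ma}]
\label{th:Ma}
If a hereditary class does not have large half graphs, and for some $t$ contains no flipped $tP_t$, then it has bounded shrub-depth.
\end{thm}

\section{Selecting colourings}
\label{sect:obs}

In this section $G=(V,E)$ is a graph given with subsets $U_1,\dots,U_r$ of $V$. For a colouring $f$, let $\mu_j(U)$ be the number of monochromatic $j$-element subsets of $U$. For $N\in\NN^r$ we write $|N|=\sum_tN_t$.

\begin{defi}[Extensions and observables]
An \emph{$N$-extension} of $G$ is obtained by adding, for each $t$, a number $N_t$ of vertices of \emph{index} $t$, whose neighbourhood in $V$ is $U_t$. The adjacency of two distinct new vertices must depend only on their indices. An \emph{observable} is a function of $f$ of the form $\sum_t\theta_t\,\mu_2(U_t)$ with $\theta\in\NN^r$, or of the form $\mu_3(U_t)$.
\end{defi}

\subsection{Two lemmas}

The edges between new vertices will be imposed on us by the class. We cancel their effect by counting fixed points modulo a prime, a classical device which is used for graph homomorphisms in \cite{FJ}. For a $K$-colouring $f$ put
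\begin{align*}
R_t(f)&=\frac1K\sum_{\gamma=1}^K(1+Kv)^{|U_t\cap f^{-1}(\gamma)|}\\
&=1+|U_t|\,v+K\mu_2(U_t)\,v^2+K^2\mu_3(U_t)\,v^3+\cdots\ \in\mathbb{Z}[v].
\end{align*}

\begin{lemma}
\label{lem:twins}
Let $\ell$ be a prime not dividing $K$, and $g$ a power of $\ell$. In $\Fl[y]$ set $v=(y^g-1)/K=(y-1)^g/K$. If $G'$ is a $gN$-extension of $G$, then
\[
Z(G';K,y)\equiv y^{e}K^{|N|}\sum_f y^{m_G(f)}\prod_tR_t(f)^{N_t}\pmod{v^g}
\]
in $\Fl[y]$. Here $f$ runs over the $K$-colourings of $G$, and the integer $e$ can be read off $G'$.
\end{lemma}

\dem Split the vertices of index $t$ into $N_t$ bundles of size $g$, and let $e$ be the number of edges inside bundles. Rotating the bundles independently defines an action of an $\ell$-group by automorphisms of $G'$. Modulo $\ell$, only the fixed colourings contribute to \eqref{eq:potts}, and these are constant on each bundle.

For such a colouring, two bundles are joined by $0$ or $g^2$ monochromatic edges. These can be ignored, because $y^{g^2}-1=(y-1)^{g^2}$ is a multiple of $v^g$. Once the colouring $f$ of $G$ is fixed, the bundles are thus coloured independently. A bundle of index $t$ contributes $\sum_\gamma y^{g|U_t\cap f^{-1}(\gamma)|}=KR_t(f)$.
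\findem

The next lemma is a standard fact on integer-valued polynomials (cf.\ \cite{CC}). Let $\mO=\Fl[[v]]$, and let $\mathcal{R}\subset\mO$ be the set of the $\ell^4$ polynomials of degree at most $3$.

\begin{lemma}
\label{lem:filter}
For $a\in\mathcal{R}$, let $\varphi_a(w)=\prod_{b\in\mathcal{R},\,b\ne a}\frac{w-b}{a-b}$. Then $v^{3\ell^4}\varphi_a$ has its coefficients in $\mO$. For $w\in\mO$ we have $\varphi_a(w)\in 1+v\mO$ if $w\equiv a \pmod{v^4}$, and $\varphi_a(w)\in v\mO$ otherwise.
\end{lemma}

\dem Each $a-b$ has order at most $3$ in $v$. This gives the first claim, and shows that every factor lies in $1+v\mO$ when $w\equiv a\pmod{v^4}$. Now let $w\equiv a'\pmod{v^4}$ with $a'\in\mathcal{R}$ and $a'\neq a$. Then $\ord(w-b)=\ord(a'-b)$ for $b\ne a'$. Since $\mathcal{R}$ is an additive group, $\sum_{b\ne a'}\ord(a'-b)=\sum_{b\ne a}\ord(a-b)$. Hence
$\ord\varphi_a(w)=\ord(w-a')-\ord(a'-a)\ge1$.
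\findem

\subsection{The distribution of observables}

\begin{prop}
\label{prop:select}
Fix an integer $c$ and a class $\mC$. Let $G$, the sets $U_t$, an integer $K$ and $c$ observables be given, with all numbers in unary. Suppose that for every $N$ we can build an $N$-extension of $G$ belonging to $\mC$, in time polynomial in $|N|$ and the size of the input. Then, with an oracle for the Tutte polynomial on $\mC$, we can compute in polynomial time all the polynomials
\[
Z_s(y)=\sum_{f\,:\ \text{the observables take the values } s} y^{m_G(f)},\qquad s\in\NN^c,
\]
which are nonzero. The sum is over $K$-colourings of $G$.
\end{prop}

\dem Attach $W=\prod_tR_t^{\theta_t}$ to the observable $\sum_t\theta_t\mu_2(U_t)$. Its coefficient of $v^2$ is $K$ times the observable, plus a known number independent of $f$. Attach $W=R_t$ to the observable $\mu_3(U_t)$; this corresponds to a unit vector $\theta$. In both cases $W$ modulo $v^4$ determines the observable. The coefficients of $W$ are nonnegative and at most those of $(1+Kv)^{|V||\theta|}$, so the first four are polynomially bounded.

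Let $W_1,\dots,W_c$ be the polynomials so obtained. Take a prime $\ell$ larger than this bound and than $K$, $3c$ and $|E|$. The residue of $W_i$ in $\mathcal{R}$ still determines the $i$th observable.

Apply Lemma~\ref{lem:twins} with $g=\ell^5$, and view $\mO$ as a subring of $\Fl[[y-1]]$. The oracle gives us all the sums
\[
\sum_f y^{m_G(f)}W_1^{j_1}\cdots W_c^{j_c}\pmod{v^g},\qquad 0\le j_1,\dots,j_c<\ell^4 .
\]
For any $a_1,\dots,a_c\in\mathcal{R}$, an $\mO$-linear combination of these sums is
\[
v^{3c\ell^4}\sum_f y^{m_G(f)}\varphi_{a_1}(W_1)\cdots\varphi_{a_c}(W_c)\pmod{v^g}.
\]
As $3c\ell^4<g$, we learn the last sum modulo $v$, that is, modulo $(y-1)^g$. By Lemma~\ref{lem:filter} it is congruent to the sum of $y^{m_G(f)}$ over the colourings with $W_i\equiv a_i\pmod{v^4}$ for all $i$. That polynomial has degree at most $|E|<g$, so we know it in $\Fl[y]$.

Adding over the tuples $(a_i)$ which correspond to $s$ gives $Z_s$ modulo $\ell$, in time polynomial in $\ell$ and the input. The coefficients of $Z_s$ lie between $0$ and $K^{|V|}$. So they are recovered by Chinese remaindering from the first $\lceil|V|\log_2K\rceil+1$ suitable primes, all of which are polynomially bounded.
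\findem

\section{Hard classes}
\label{sect:hard}

\subsection{Half graphs}

\begin{thm}
\label{th:half}
Every hereditary class which has large half graphs is hard.
\end{thm}

\dem By Ramsey's theorem, the class contains half graphs of all orders in which each side is a clique or an independent set. We may assume that these two choices do not depend on the order. Let $G$ be a clique or an independent set, like the side of the $a_i$, on linearly ordered vertices. Let $U_t$ consist of its first $t$ vertices. For every $N$, an $N$-extension of $G$ is an induced subgraph of our half graph of order $|V|+|N|$. Thus Proposition~\ref{prop:select} applies, and we use it at $y=1$.

Given a colouring, the \emph{rank} $r(x)$ of a vertex is the number of earlier vertices of the same colour. We have
\[
\sum_{x\in U_t}r(x)=\mu_2(U_t),\qquad \sum_{x\in U_t}r(x)^2=2\mu_3(U_t)+\mu_2(U_t).
\]
In particular an integer linear form in the ranks is a difference of two observables.

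Let $B$ be a $3$-regular bipartite graph, and set
\[
K=n,\qquad \Gamma=2(n+1)^{13},\qquad \lambda_\gamma=\sum_{i=1}^6\gamma^i\Gamma^i\quad(1\le\gamma\le n).
\]
The vertices of $G$ are $n$ consecutive blocks of sizes $\lambda_n>\dots>\lambda_1$, followed by vertices $z_1,\dots,z_n$. Let $U$ be the union of the blocks, and for $x\in U$ let $p(x)$ be the number of earlier vertices in its block. Our first condition is
\begin{equation}
\label{eq:setup}
\sum_{x\in U}\big(r(x)-p(x)\big)^2=0 .
\end{equation}
It is decided by a fixed number of observables. It holds if the blocks are monochromatic with distinct colours, and the converse follows by induction. Indeed, the first vertex of a block has rank $0$ and so gets a new colour. A later vertex of the block cannot get a new colour, nor the colour of an earlier block, since that block is larger.

So \eqref{eq:setup} holds for $n!$ colourings of $U$. Given one, name the colours so that $\gamma$ is used $\lambda_\gamma$ times in $U$. Let $\gamma_t$ be the colour of $z_t$, and $e_t$ the number of $t'<t$ with $\gamma_{t'}=\gamma_t$. Then $r(z_t)=\lambda_{\gamma_t}+e_t$.

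We now use the neighbourliness of the moment curve. For a left vertex $t$ of $B$, write $q_t(X)=\prod_\gamma(X-\gamma)^2=\sum_{j=0}^6q_{tj}X^j$, the product being over the three neighbours of $t$. Then $|q_{tj}|\le(n+1)^6$. For any integers $\theta_t$ with this bound,
\[
\sum_t\theta_t\,r(z_t)=\sum_t\theta_te_t+\sum_{i=1}^6\Gamma^i\sum_t\theta_t\gamma_t^i .
\]
The seven sums over $t$ on the right have absolute value less than $\Gamma/2$, so the left side determines each of them. The choice $\theta_t=1$ gives $\sum_te_t$. The six choices $\theta_t=q_{tj}$, $1\le j\le6$, give $\sum_tq_t(\gamma_t)$.

Both of these are sums of nonnegative terms. They vanish exactly when $t\mapsto\gamma_t$ is a perfect matching of $B$. So a fixed number of observables singles out $n!\,\pmat(B)$ colourings, and Proposition~\ref{prop:select} counts them.
\findem

\subsection{Spiders}

We first encode matchings by packings. The use of actual and dummy items comes from Garey and Johnson's reduction to 4-Partition \cite{GJ}.

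\begin{lemma}
\label{lem:pack}
Let $B$ be a $3$-regular bipartite graph and $K=3n$. One can construct in polynomial time an integer $b=O(n^2)$ and $3K$ items with positive integer sizes of total $Kb$, with the following properties. Call a $K$-colouring of the items a \emph{packing} if every colour has total size $b$. Then every packing has three items of each colour, and there are $K!\,4^n\pmat(B)$ packings.
\end{lemma}

\dem Let $M=100n^2$ and $b=11M$. The items are the following:
\begin{itemize}
\item for a left vertex $i$, one actual item of size $2M+2i+1$ and two dummy items of size $2M+2i$;
\item for a right vertex $j$, one actual item of size $3M+2(n+1)j$ and two dummy items of size $3M+2(n+1)j+1$;
\item for an edge $ij$, one item of size $6M-2i-2(n+1)j-1$.
\end{itemize}
The sizes add up to $33nM=Kb$. Two edge items exceed $b$, so each colour of a packing has exactly one, say for the edge $ij$. The remaining room is $5M+2i+2(n+1)j+1$. It can only be filled by one left item and one right item. By parity both are actual or both are dummy, and then they must belong to $i$ and $j$.

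The edges receiving actual items thus form a perfect matching. Conversely, given the matching, there are $K!$ ways to colour the edge items, and two ways to place the dummy items of each of the $2n$ vertices.
\findem

\begin{thm}
\label{th:spider}
Every spider class is hard.
\end{thm}

\dem Take the items of Lemma~\ref{lem:pack}, and let $\lambda=3K+1$. Let $H$ have one spider with $\lambda a$ legs for each item of size $a$, and let $G$ be the corresponding member of the class. For a role $\alpha$, let $U_\alpha$ be the set of vertices of $G$ whose role is related to $\alpha$. Adding isolated vertices with these roles to $H$ gives extensions of $G$ in the class.

Each $|U_\alpha|$ is a multiple of $K$. Call a $K$-colouring \emph{balanced} if every colour occurs $|U_\alpha|/K$ times in every $U_\alpha$. By convexity this means that $\mu_2(U_\alpha)=K\binom{|U_\alpha|/K}{2}$ for every $\alpha$. Proposition~\ref{prop:select} therefore computes $\sum y^{m_G(f)}$ over the balanced colourings.

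For a balanced colouring, the number of monochromatic pairs with related roles is
\[
m_0=\frac12\sum_\alpha\ \sum_{x\text{ of role }\alpha}\Big(\frac{|U_\alpha|}{K}-\mathbf{1}_{x\in U_\alpha}\Big),
\]
which does not depend on the colouring. By the remark after Definition~\ref{def:spider}, $m_G(f)=m_0+\varepsilon\,m_H(f)$ for a fixed sign $\varepsilon$. Spiders are connected, so the coefficient of $y^{m_0+\varepsilon|E(H)|}$ counts the balanced colourings which are constant on each spider.

These are exactly the packings. A packing has $\lambda b$ feet of each colour, and three heads if there are heads, so it is balanced. Conversely, $U_{\mathrm{outsider}}$ consists of all the feet, with either all heads ($\eta=1$) or none ($\eta=0$). If a colour receives $k$ items of total size $a$, balance gives $\lambda a+\eta k=\lambda b+3\eta$. Since $|k-3|<\lambda$, we get $a=b$. We have thus computed $K!\,4^n\pmat(B)$.
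\findem

\section{The structure of classes of bounded shrub-depth}
\label{sect:struct}

\subsection{Templates}

\begin{defi}[Template]
A \emph{template} is a finite rooted tree with a finite set of \emph{types}, each attached to a node. In addition, each node $r$ has a symmetric function $E_r(\alpha,\beta)\in\{0,1\}$, defined for the types attached to $r$ or below it.
\end{defi}

A template defines an infinite graph as follows. We \emph{unfold} the tree: the root has one copy, and each copy of a node $r$ has as children countably many copies of each child of $r$. Two copies of the same node with the same parent are \emph{clones}. Each copy of $r$ \emph{carries} one vertex of each type attached to $r$.

For a node $\rho$ of the unfolded tree, $\rho^+$ is its parent, and $V_\rho$ is the set of vertices carried by $\rho$ and its descendants. If $\rho$ is a copy of $r$ and $x,x'\in V_\rho$, then $E_\rho(x,x')$ is the value of $E_r$ on their types. Distinct vertices $x,x'$ are adjacent when $E_\rho(x,x')=1$ for the lowest $\rho$ such that $x,x'\in V_\rho$. Exchanging the subtrees of two clones is an automorphism which preserves types. The \emph{class of the template} consists of the finite induced subgraphs of this graph.

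The next proof truncates multiplicities in a tree, in the manner of \cite{GH}.

\begin{prop}
\label{prop:templates}
A hereditary class $\mC$ of bounded shrub-depth is the union of the classes of finitely many templates. Given $G\in\mC$, one can find in polynomial time one of these templates and an induced copy of $G$ in its graph.
\end{prop}

\dem Fix $m,d$ as in Theorem~\ref{th:GK}. For $(m,d)$-trees, write $S'\le S$ if $S'$ is isomorphic to a union of root-to-leaf paths of $S$. On finite trees this is a well-quasi-order, by Higman's lemma \cite{Hi} and induction on $d$. For each of the finitely many signatures, the trees whose graph is not in $\mC$ form an upward closed set. It has finitely many minimal elements. Let $L\ge1$ bound the number of leaves of all these minimal trees.

Compute a model $S$ of $G$. The \emph{kind} of a leaf is its label. The kind of an inner node records how many children of each kind it has, numbers above $L$ being replaced by $L$. There are finitely many kinds.

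From the kind of the root we build a tree $S_0$, from the top down. When a kind records $j<L$ children of some kind, we create $j$ such children. When it records $L$, we create one and \emph{mark} the edge to it. Let $S_\infty$ be obtained by replacing recursively each marked edge, with its subtree, by countably many copies.

Then $S\le S_\infty$, and an embedding is found from the top down. Moreover, any $S'\le S_\infty$ with at most $L$ leaves uses at most $L$ children at each node, so $S'\le S$ by induction on the depth. Hence no minimal tree for the signature of $S$ lies in $S_\infty$. All finite induced subgraphs of the graph of $S_\infty$ therefore belong to $\mC$.

This graph comes from a template. Contract the unmarked edges of $S_0$, and take the leaves of $S_0$ as types. The paths from the root to $\alpha$ and $\beta$ have a last common node among those contracted into $r$. Define $E_r(\alpha,\beta)$ by the signature at the depth of this node. (If $\alpha=\beta$ is attached to $r$, the value is never used, and we set it to $0$.) The template depends only on the signature and the kind of the root.
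\findem

\begin{defi}[Tame and wild templates]
A type $\alpha$ is \emph{active} at $r$, and at the copies of $r$, if it is attached strictly below $r$ and $E_r(\alpha,\beta)=1$ for some type $\beta$ attached strictly below $r$. For a node $\rho$ other than the root, let $D_\rho$ be the graph on $V_\rho$ which joins $x$ and $x'$ when their adjacency differs from $E_{\rho^+}(x,x')$.

The template is \emph{wild} if a component of some $D_\rho$ contains two vertices of the same type, this type being active at $\rho^+$. Otherwise it is \emph{tame}.
\end{defi}

\noindent\textbf{Example:} let the tree be a path $r_0,r_1,r_2$, with a single type attached to $r_2$. For $E_{r_0}=0$ and $E_{r_1}=1$ we get the cluster graphs. The type is not active at $r_0$, and the template is tame. For $E_{r_0}=1$ and $E_{r_1}=0$ we get the complete multipartite graphs, and the template is wild.

\subsection{Wild templates}

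\begin{prop}
\label{prop:wild}
The class of a wild template contains a spider class.
\end{prop}

\dem Let $\rho$ be as in the definition. Call a vertex active if its type is active at $\rho^+$, and put $F=E_{\rho^+}$. Consider the paths $x_0\cdots x_hw$ of $D_\rho$ such that $x_0$ is active and, for some node $\sigma$,
\[
x_0,\dots,x_h\in V_\sigma\qquad\text{and}\qquad w\notin V_\sigma .
\]
Such paths exist. Indeed, if $\sigma$ carries $x_0$ then $V_\sigma$ has no other vertex of the same type, so a path to such a vertex must leave $V_\sigma$. Choose a shortest one, and then choose $\sigma$ as high as possible. Then $\sigma$ is strictly below $\rho$, and $w\in V_{\sigma^+}$. By minimality:
\begin{enumerate}
\item the path $x_0\cdots x_h$ is induced in $D_\rho$;
\item for $i<h$, the vertex $x_i$ has no neighbour in $D_\rho$ outside $V_\sigma$;
\item for $i\ge1$, the vertex $x_i$ is not active, so $F$ vanishes between $x_i$ and any vertex carried strictly below $\rho^+$.
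\end{enumerate}

Copy $x_0\cdots x_h$ into any number of clones of $\sigma$ whose subtrees avoid $w$. These copies are our legs. By (2), an edge of $D_\rho$ between two legs joins their tops, and by symmetry either all tops are joined or none are. In the first case the legs induce a clique spider in $D_\rho$. In the second they induce, together with $w$, a star spider.

We can place such spiders, of arbitrary sizes, in distinct clones of $\rho$. Since $x_0$ is active, some type $\beta$ attached strictly below $\rho^+$ is related to it by $F$. Under further children of $\rho^+$, all distinct, we place single vertices of type $\beta$ or of the types of $x_0$ and $w$. They serve as outsiders, isolated feet and isolated heads.

Two vertices under different children of $\rho^+$ are adjacent according to $F$. Under the same child their adjacency differs from $F$ exactly on the edges of the spider. In view of (3), these induced subgraphs form a spider class.
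\findem

\subsection{Tame templates}

Put $\delta_\rho=E_\rho-E_{\rho^+}$ on pairs in $V_\rho$, and $\delta_\rho=E_\rho$ for the root. A \emph{link at $\rho$} is a pair of distinct vertices of $V_\rho$ on which $\delta_\rho\neq0$. Its \emph{weight} is $y^{\delta}-1$, where $\delta=\pm1$ is this value. Links at different nodes are regarded as different, even if they have the same ends. A link at $\rho$ is \emph{sparse} if one of its ends is carried by $\rho$, and \emph{dense} otherwise. The two ends of a dense link at $\rho$ have types which are active at $\rho$ or at $\rho^+$.

\begin{lemma}
\label{lem:links}
In a tame template, let $\alpha$ be a type active at a strict ancestor of $\sigma$. Then no two vertices of type $\alpha$ are connected by links at $\sigma$ and its descendants.
\end{lemma}

\dem Let $\alpha$ be active at $\rho^+$, where $\rho$ is $\sigma$ or an ancestor of $\sigma$. It is enough to show that the ends $x,z$ of a link at $\rho$ or below lie in one component of $D_\rho$. Let $\tau$ be the highest node in the subtree of $\rho$ at which they are linked. Then $E_\tau(x,z)\ne E_{\rho^+}(x,z)$.

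If $\tau$ is the lowest node with $x,z\in V_\tau$, then $xz$ is an edge of $D_\rho$. Otherwise $x$ and $z$ lie under the same child of $\tau$. Take a copy $z'$ of $z$ and a copy $x'$ of $x$ in two other, distinct, clones of this child. Then $x\,z'\,x'\,z$ is a path of $D_\rho$.
\findem

The algorithm combines dynamic programming over a bounded boundary, as in \cite{An,No}, with the classical recursion for connected subgraphs, as used in \cite{BHKK}.

\begin{prop}
\label{prop:tame}
Fix a tame template. Given a finite set of vertices of its graph, the Tutte polynomial of the induced subgraph $G$ can be computed in polynomial time.
\end{prop}

\dem From now on we keep only the vertices of $G$, the links between them, and the nodes $\sigma$ with $V_\sigma\neq\emptyset$. Bounded means bounded in terms of the template. The weight $w(A)$ of a set of links is the product of their weights. The adjacency of two vertices is the telescoping sum of the values $\delta$ of their links. Therefore
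\begin{equation}
\label{eq:links}
Z(G;Q,y)=\sum_{A}Q^{k(A)}w(A),
\end{equation}
where $A$ runs over all sets of links. For positive integers $Q$ this follows by expanding \eqref{eq:potts}, and both sides are polynomial in $Q$.
\smallskip

\emph{States.} Let $B_\sigma$ be the bounded set of vertices carried by strict ancestors of $\sigma$. Let $L_\sigma$ consist of the links at $\sigma$ or below, and of the sparse links with an end in $V_\sigma$. All these links lie inside $V_\sigma\cup B_\sigma$. For $A\subseteq L_\sigma$, the \emph{profile} of a component of $(V_\sigma\cup B_\sigma,A)$ records:
\begin{itemize}
\item its intersection with $B_\sigma$;
\item for each type active at a strict ancestor of $\sigma$, its number of vertices of that type in $V_\sigma$.
\end{itemize}
The \emph{state} of $A$ is the multiset of the profiles of its components.

A bounded number of components meet $B_\sigma$. The others use only links at $\sigma$ or below, so by Lemma~\ref{lem:links} all numbers in their profiles are $0$ or $1$. We need only consider multisets with these two properties. There are polynomially many of them, and each has a bounded number of distinct profiles.

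We compute the total weight of each state, from the leaves up. At the root the state is just the number of components, and we obtain \eqref{eq:links}. Let $\sigma$ have children $\sigma_1,\dots,\sigma_p$, and let $B'$ be $B_\sigma$ together with the vertices carried by $\sigma$. Then $L_\sigma$ is the disjoint union of the sets $L_{\sigma_i}$, of a bounded number of sparse links inside $B'$, and of the dense links at $\sigma$.
\smallskip

\emph{Gluing the children.} We first use the profiles of the children, which refer to $B'$ and to the types active at $\sigma$ or above. The sets $V_{\sigma_i}\cup B'$ meet only in $B'$. So the state of a union of sets of links from different children is determined by their states: components with a common vertex of $B'$ merge, and their numbers add. Starting from $B'$ with no links, we add the children one at a time, and then the sparse links inside $B'$. This takes polynomial time.
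\smallskip

\emph{Adding the dense links.} Fix one of the states just obtained, and a set $A$ having this state. For a collection $C$ of components of $A$, consider the dense links at $\sigma$ with both ends in the union of $C$. Let $e(C)$ be the sum of their values $\delta$. The sets of such links have total weight $y^{e(C)}$. The types of their ends are recorded in the profiles, so $e(C)$ depends only on the multiset of profiles of $C$.

Let $\kappa(C)$ be the total weight of those sets which merge $C$ into a single component. Singling out the new component of one fixed member of $C$, we get
\begin{equation}
\label{eq:conn}
y^{e(C)}=\sum_{C'}\kappa(C')\,y^{e(C\setminus C')},
\end{equation}
where $C'\subseteq C$ contains that member. By induction $\kappa(C)$ also depends only on the multiset of profiles. Our state has a bounded number of distinct profiles, hence polynomially many submultisets. Grouping the terms of \eqref{eq:conn} by means of binomial coefficients, we compute all values of $\kappa$ in polynomial time.

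Finally, a set of dense links induces a set partition of the components of $A$. The sets inducing a given partition have total weight $\prod\kappa(C)$, the product being over its blocks. The profile at $\sigma$ of a block is determined by the profiles of its members. We want the sum of these products for each multiset of new profiles. Removing the block of one fixed member, as in \eqref{eq:conn}, gives a recursion for it. This recursion is indexed by a submultiset of the old state and a multiset of new profiles, so it has polynomial size.

All weights are Laurent polynomials in $y$ of polynomial size, which ends the proof.
\findem

\section{Dichotomies}
\label{sect:dich}

\subsection{The main theorem}

\begin{thm}
\label{th:main}
Let $\mC$ be a hereditary class of graphs.
\begin{enumerate}
\item If $\mC$ has large half graphs or contains a spider class, then it is hard.
\item Suppose that $\mC$ has bounded shrub-depth, or that for some $t$ it contains no flipped $tP_t$. If neither condition in $(1)$ holds, then $\mC$ is easy.
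\end{enumerate}
\end{thm}

\dem The first part is Theorems~\ref{th:half} and~\ref{th:spider}. In the second, $\mC$ has bounded shrub-depth in both cases, by Theorem~\ref{th:Ma}. The finitely many templates of Proposition~\ref{prop:templates} are all tame, by Proposition~\ref{prop:wild}. We embed the input in the graph of one of them and apply Proposition~\ref{prop:tame}.
\findem

\subsection{Cographs}

A \emph{cograph} is a graph built from single vertices by disjoint unions and joins, or equivalently a graph with no induced path $P_4$ on four vertices. A \emph{threshold graph} is built by repeatedly adding an isolated or a dominating vertex.

\begin{cor}
\label{cor:cographs}
A hereditary class of cographs is hard if it contains one of the following seven classes, and easy otherwise:
\begin{itemize}
\item the threshold graphs;
\item the complete multipartite graphs;
\item the complements of star forests;
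\item the joins of a cluster graph with a clique;
\item the joins of a cluster graph with an independent set;
\item the joins of a star forest with a clique;
\item the joins of a star forest with an independent set.
\end{itemize}
\end{cor}

\dem Threshold graphs have large half graphs. The other six classes are the spider classes of the example after Definition~\ref{def:spider}.

Suppose that $\mC$ contains none of the seven. A cograph is described by a tree whose inner nodes have at least two children and are alternately unions and joins. If a branch has $2n$ inner nodes, then every threshold graph on $n$ vertices is an induced subgraph. So these trees have bounded depth on $\mC$. Lengthening the edges to the leaves makes them $(1,d)$-models, and $\mC$ has bounded shrub-depth. It remains to see that a spider class made of cographs contains one of the last six classes.

Suppose $h\ge1$, and take legs $x_0x_1\cdots$ and $x_0'x_1'\cdots$ in two spiders, and an outsider $o$. Either $x_1x_0x_0'x_1'$ or $x_1x_0\,o\,x_0'$ is an induced $P_4$, according as foot is related to itself or not. So $h=0$. For clique spiders, the class then contains the complete multipartite graphs if foot is related to itself, and one of the two classes of joins with cluster graphs if not.

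For star spiders, look at the pairs foot--foot, head--head and foot--head. If $F$ differs on the first two, then two spiders with one leg induce a $P_4$. If it agrees on these but not on the third, then three such spiders induce a $6$-cycle or its complement, and both contain an induced $P_4$. So $F$ contains all three pairs or none. In the first case we get all complements of star forests. In the second, head is related to outsider, since otherwise a head, its foot, an outsider and a foot of another spider induce a $P_4$. We then get one of the two classes of joins with star forests.
\findem

\subsection{One forbidden induced subgraph}

\begin{cor}
\label{cor:Hfree}
The class of graphs with no induced copy of $H$ is easy if $H$ is an induced subgraph of the path $P_3$ on three vertices, and hard otherwise.
\end{cor}

\dem Each class in Corollary~\ref{cor:cographs} contains $P_3$, so the $P_3$-free graphs are easy.

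If $H$ has an induced $K_2+K_1$, then all complete multipartite graphs are $H$-free. If it has a triangle, then the half graphs with two independent sides are $H$-free. If it has three independent vertices, then the half graphs whose sides are cliques are $H$-free. These cases are hard by Theorem~\ref{th:main}. Otherwise $H$ is complete multipartite, with at most two parts of at most two vertices each. So it is an induced subgraph of $P_3$, or it is the $4$-cycle, which is not induced in any threshold graph.
\findem

\subsection{Other classes}

The first part of Theorem~\ref{th:main} needs no hypothesis on paths. It applies for instance to the graphs of clique-width at most $k$ for every $k\ge2$. It also applies to Ferrers graphs, which up to isolated vertices are the induced subgraphs of half graphs with independent sides. Unless every function in \#P is computable in polynomial time, the algorithms of \cite{GHN} thus cannot be made polynomial, and no expression as requested in \cite{EvW} can be evaluated in polynomial time.

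We have not classified the hereditary classes which have neither obstruction but contain a flipped $tP_t$ for every $t$. Both behaviours occur among them, since forests are easy and planar graphs are hard. A natural next case is that of classes of bounded clique-width defined by finitely many forbidden induced subgraphs.

\end{document}
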